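\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\sdrop}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}

\title{Locally finite tilings by affine copies of a simple polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a method for surrounding a star-shaped ball with a layer of affine copies of a fixed convex polytope. By iterating it we show that every simple $d$-polytope admits a locally finite face-to-face tiling of $\R^d$ by its own affine images. This solves Danzer's problem on combinatorial prototiles for simple polytopes in every dimension. We also obtain a completion theorem for star-shaped patches, and locally finite tilings by a class of polytopes which are not simple.
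\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to show that every simple polytope tiles space, provided that the tiles are allowed to be affine images of it. Fix $d\geq2$. All polytopes in this article are convex. A \emph{tiling} of a set $X\subset\R^d$ is a family of $d$-polytopes with pairwise disjoint interiors whose union is $X$. It is \emph{locally finite} if every bounded set meets only finitely many tiles, and it is \emph{face-to-face} if any two tiles which meet do so in a face of both. An \emph{affine copy} of a polytope is its image under an invertible affine map. Here is our main result.

\begin{thm}\label{thm:Simple}
Let $P$ be a simple $d$-polytope in $\R^d$. Then there is a tiling $\calT$ of $\R^d$, having $P$ as one of its tiles, such that
\begin{itemize}
\item every tile of $\calT$ is an affine copy of $P$, and
\item $\calT$ is locally finite and face-to-face.
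\end{itemize}
Moreover, if the vertices of $P$ have coordinates in a subfield $\F$ of $\R$, then the same can be arranged for all of the tiles.
\end{thm}

\noindent Recall that $P$ is \emph{simple} if each vertex lies in exactly $d$ facets. For instance, $\R^3$ has a face-to-face tiling by affine copies of the truncated icosahedron, and $\R^4$ has one by affine copies of the regular $120$-cell. We make no claim about the sizes or the eccentricities of the tiles. These cannot be uniformly bounded in general, as is already seen for heptagons in the plane; see \cite[Ch.~3]{GS}.

Theorem \ref{thm:Simple} belongs to a line of work begun by Danzer, who asked in 1975 whether every $3$-polytope $P$ is a \emph{combinatorial prototile}, that is, whether $\R^3$ has a locally finite tiling by polytopes combinatorially equivalent to $P$; see \cite{LR,DGS}. Schulte proved that this is so if the tiling need not be face-to-face \cite{SchulteThreeSpace}. For face-to-face tilings the answer depends on $P$. Gr\"unbaum, Mani-Levitska, and Shephard showed that it is positive for simplicial $3$-polytopes \cite{GMS}, while Schulte found \emph{nontiles}, for which it is negative. These include the cuboctahedron \cite{SchulteNontiles} and the $d$-dimensional cross-polytopes with $d\geq7$ \cite{SchulteCrelle}. Tilings by some particular types can be produced from $(d+1)$-polytopes all of whose facets have that type \cite{SchulteCrelle}, but such polytopes do not always exist \cite{PS}, even when the type is simple \cite{Barnette}. See \cite{SchulteSurvey} for a survey.

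To our knowledge it was not known, in any dimension $d\geq3$, whether a simple polytope can be a nontile. For $d\geq4$ we know of no earlier proof that all simple polytopes are combinatorial prototiles, even without the face-to-face condition. Theorem \ref{thm:Simple} settles both questions, with affine equivalence in place of combinatorial equivalence.

We deduce Theorem \ref{thm:Simple} from a statement about completions. Let $\Phi$ be a polytopal complex in $\R^d$ whose maximal cells have dimension $d$. A \emph{folding} of $\Phi$ onto $P$ is a map $f\colon|\Phi|\to P$ which restricts to an affine bijection from each maximal cell onto $P$.

\begin{thm}\label{thm:Completion}
Let $P$ be a simple $d$-polytope, and let $\Phi$ be a finite polytopal complex in $\R^d$ whose support is a star-shaped ball. Then every folding of $\Phi$ onto $P$ extends to a folding of a locally finite completion of $\Phi$.
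\end{thm}

\noindent Star-shaped balls and completions are defined in \S\ref{subsec:Complexes}.

\begin{remark}
For $d=3$, only a simple polytope can be the target of a folding of a complete locally finite complex. Indeed, consider a vertex of the complex which folds to an $n$-valent vertex of $P$. The cells at this vertex divide a small sphere into $n$-gons. The $2$-cells around any edge fold alternately to two facets of $P$, so their number is even, and by convexity it is at least four. Euler's formula now forces $n=3$.
\end{remark}

If we give up the face-to-face condition then it suffices for $P$ to be simple near a single facet.

\begin{thm}\label{thm:NonSimple}
Let $P$ be a $d$-polytope with a facet which is a simplex and each of whose vertices lies in exactly $d$ facets of $P$. Then $\R^d$ has a locally finite tiling by affine copies of $P$.
\end{thm}

\noindent This applies to any polytope obtained from another by cutting off a $d$-valent vertex, however complicated the remaining vertices are. We do not decide whether every $d$-polytope with $d\geq4$ is a combinatorial prototile.

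The method comes from the work of Coles and Friedenberg on locally finite completions \cite{CF}. They write each point of an unbounded polyhedron uniquely as a boundary point plus a point of a ray, and then subdivide the polyhedron into Minkowski sums of boundary cells and segments \cite[Lemma 3.2 and Construction 3.11]{CF}. This keeps them within any suitable class of polyhedra closed under Minkowski sums, and it lets them complete zonotopal complexes supported on star-shaped balls \cite[Theorem 1.4]{CF}. We likewise divide the exterior of a star-shaped ball into sums of a boundary cell and a cone. The affine copies of $P$ are not closed under Minkowski sums, but each of our sums is a limit of affine copies of $P$. The new point is that the approximating copies can be chosen so that they fit together exactly and form a larger star-shaped ball. Gluing copies of a polytope along corresponding facets is familiar from the theory of reflection groups \cite{Vinberg,Davis}, although no group acts on our tilings.

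In \S\ref{sec:Preliminaries} we set up notation and collect two facts about triangulations. The layer is built in \S\ref{sec:Layers}, whose main result is Proposition \ref{prop:Layer}. In \S\ref{sec:Completions} we show that the layer construction can be repeated, and we prove the three theorems.

\section{Preliminaries}\label{sec:Preliminaries}

Our reference for polytopes is \cite{Ziegler}. Faces are nonempty, and $F\leq G$ means that $F$ is a face of $G$.

\subsection{The prototile}\label{subsec:Prototile}

For the rest of the article we fix a $d$-polytope
$$P=\{x\in\R^d\mid \alpha_j(x)\geq0\text{ for all }j\in J\},$$
where the $\alpha_j$ are affine functions and the sets $F_j:=P\cap\{\alpha_j=0\}$ are the distinct facets of $P$. The linear parts of the $\alpha_j$ span the dual space and the $\alpha_j$ have no common zero, so they span the space of affine functions. Hence every affine map $\R^d\to\R^d$ can be written, in general not uniquely, as
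$$x\mapsto\sum_{j\in J}\alpha_j(x)\,b_j\qquad\text{with } b_j\in\R^d.$$
Changing only the vector $b_j$ does not change this map on $F_j$.

For a proper face $F$ of $P$ put $I(F):=\{j\mid F\subset F_j\}$. We call $F$ \emph{regular} if each vertex of $F$ lies in exactly $d$ facets of $P$. Faces of regular faces are regular, and all proper faces of a simple polytope are regular. Looking near a vertex of a regular face $F$, we see the following.
\begin{itemize}
\item The set $I(F)$ has $d-\dim F$ elements. The $\alpha_i$ with $i\in I(F)$ have independent linear parts, and their common zero set is $\aff F$.
\item If $j\notin I(F)$ and $F_j$ meets $F$, then $F\cap F_j$ is a facet of $F$ and $I(F\cap F_j)=I(F)\cup\{j\}$.
\end{itemize}

\subsection{Complexes and star-shaped balls}\label{subsec:Complexes}

A \emph{polytopal complex} $\Phi$ is a collection of polytopes, called cells, which is closed under taking faces and in which any two cells that meet do so in a face of both. Its \emph{support} $|\Phi|$ is the union of its cells. A \emph{completion} of $\Phi$ is a polytopal complex which contains $\Phi$ and has support $\R^d$.

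A compact set $D\subset\R^d$ is a \emph{star-shaped ball around $0$} if $0\in\interior D$ and every ray from $0$ meets $\partial D$ in exactly one point. Its radial function is then continuous, so $D$ is homeomorphic to a closed round ball. A \emph{star-shaped ball} is a translate of such a set. We say that $D$ is \emph{polyhedral} if $\partial D$ is a finite union of polytopes.

\subsection{Dual blocks}\label{subsec:DualBlocks}

Let $D$ be a star-shaped ball around $0$, and let $\Sigma$ be a finite polytopal complex with support $\partial D$. No cell of $\Sigma$ has $0$ in its affine hull, and the cones over the cells, together with $\{0\}$, form a complete fan. For $\sigma\in\Sigma$ let $c_\sigma$ be the average of the vertices of $\sigma$, and let $L_\sigma$ be the linear subspace parallel to $\aff\sigma$. The barycentric subdivision $\sd\Sigma$ consists of the simplices $\conv(c_{\sigma_0},\ldots,c_{\sigma_r})$ with $\sigma_0<\cdots<\sigma_r$. The \emph{dual block} $\sigma^*$ is the union of those with $\sigma\leq\sigma_0$. If $T$ is a triangulation which subdivides $\sd\Sigma$, we write $T_\sigma$ for its subcomplex with support $\sigma^*$.

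\begin{lemma}\label{lemma:DualBlocks}
Let $\sigma\in\Sigma$ and let $\tau$ be a maximal simplex of $T_\sigma$.
\begin{enumerate}
\item The simplex $\tau$ has $d-\dim\sigma$ vertices, and they are linearly independent. We have $c_\sigma\in\vspan\tau$ and $\R^d=L_\sigma\oplus\vspan\tau$.
\item Suppose that $\dim\sigma<d-1$ and let $\tau'$ be a facet of $\tau$. If $\tau'$ lies in no $\rho^*$ with $\rho>\sigma$, then it lies in exactly two maximal simplices of $T_\sigma$. Otherwise there is exactly one such $\rho$, the cell $\sigma$ is a facet of $\rho$, the simplex $\tau'$ is maximal in $T_\rho$, and $\tau$ is the only maximal simplex of $T_\sigma$ containing $\tau'$.
\end{enumerate}
Conversely, if $\sigma$ is a facet of $\rho$, then each maximal simplex of $T_\rho$ is a facet of a maximal simplex of $T_\sigma$.
\end{lemma}
\begin{proof}
Call a chain \emph{full} if it runs from $\sigma$ to a $(d-1)$-cell and the dimension rises by one at each step. The simplex $\tau$ is full-dimensional in the simplex of a full chain $\sigma=\sigma_0<\cdots<\sigma_r$, so the two have the same linear span. Part (1) follows because $\vspan\sigma=L_\sigma\oplus\R c_\sigma$ and $c_{\sigma_k}\notin\vspan\sigma_{k-1}$.

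For (2), the smallest simplex of $\sd\Sigma$ containing $\tau'$ corresponds to a full chain from which at most one term has been deleted. If no term is deleted, then $\tau'$ is an interior facet in a triangulation of that simplex. If a term other than $\sigma$ is deleted, then it can be restored in exactly two ways. In both cases the chain begins with $\sigma$ and the first alternative holds. If $\sigma$ is deleted, then the chain can be made full in only one way, and the second alternative holds with $\rho$ its first term. The converse follows by placing $\sigma$ in front of a chain which begins with $\rho$.
\end{proof}

\subsection{Colorings}

A coloring of the vertices of a simplicial complex is \emph{proper} if the ends of each edge have different colors. The next lemma is a version, with lists of permitted colors, of an extension theorem of Izmestiev, Klee, and Novik \cite[\S3]{IKN}. We prove the form that we need.

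\begin{lemma}\label{lemma:Coloring}
Let $K$ be a finite geometric simplicial complex. Suppose that each $\delta\in K$ is given a set $\Lambda(\delta)$ of at least $\dim\delta+1$ colors, and that $\Lambda(\delta')\subset\Lambda(\delta)$ whenever $\delta'\leq\delta$. Then $K$ has a simplicial subdivision with a proper coloring in which, for each $\delta\in K$, all vertices lying in $\delta$ have colors in $\Lambda(\delta)$.
\end{lemma}
\begin{proof}
Color each vertex of $K$ from its list and proceed by induction on skeleta. Let $\delta$ be an $r$-simplex, $r\geq1$, whose boundary has been subdivided and colored. Choose distinct colors $a_0,\ldots,a_r\in\Lambda(\delta)$. Cone the boundary to the barycenter of $\delta$, and give the barycenter the color $a_0$. The following statement now holds for $k=0$.
\begin{quote}
In each $r$-simplex, either all colors are distinct, or $a_k$ occurs twice, no other color is repeated, and $a_0,\ldots,a_{k-1}$ all occur.
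\end{quote}
Suppose that it holds for some $k$ and that a simplex of the second kind exists. That simplex has at least $k+2$ vertices, so $k<r$. Bisect every edge both of whose ends have color $a_k$, and give the midpoints the color $a_{k+1}$. None of these edges lies in $\partial\delta$, and no simplex contains two of them. Thus $\partial\delta$ is unchanged, and each simplex of the second kind is cut into two, in each of which one vertex of color $a_k$ has been replaced by a vertex of color $a_{k+1}$. So the statement holds for $k+1$. After at most $r$ rounds the coloring of $\delta$ is proper.
\end{proof}

\section{Layers of affine copies}\label{sec:Layers}

In \S\ref{subsec:Exterior} we divide the exterior of a star-shaped ball into Minkowski sums. In \S\ref{subsec:Copies} we attach to each sum a family of affine copies of $P$ converging to it, and in \S\ref{subsec:Assembling} we show that these copies form a layer around the ball. The following small case displays the whole procedure.

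\begin{example}\label{example:Square}
Let $P=[-1,1]^2$, with $\alpha_1=\frac{1-x}{2}$, $\alpha_2=\frac{1-y}{2}$, $\alpha_3=\frac{1+x}{2}$, and $\alpha_4=\frac{1+y}{2}$. The identity map is
$$\alpha_1\cdot(-1,0)+\alpha_2\cdot(0,-1)+\alpha_3\cdot(1,0)+\alpha_4\cdot(0,1).$$
The exterior of $P$ consists of four half-strips and four quadrants. Cut the quadrant at the vertex $(1,1)$ into three cones using the directions $(1,0)$, $(1,\frac12)$, $(1,1)$, $(0,1)$, and give these directions the colors $1,2,1,2$. For each cone, replace the coefficients of $\alpha_1$ and $\alpha_2$ above by $t$ times its directions of colors $1$ and $2$. For the half-strip on $F_1$, replace only the coefficient of $\alpha_1$, by $t(1,0)$, and treat $F_2$ in the same way. The maps belonging to adjacent cells differ in a single coefficient, so the images of $P$ share an edge. Below are the five cells and, for $t=6$, the five copies of $P$.
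\begin{center}
\begin{tikzpicture}[scale=0.3]
\fill[gray!10] (-1,1)--(-1,9)--(9,9)--(9,-1)--(1,-1)--(1,1)--cycle;
\filldraw[fill=gray!40] (-1,-1) rectangle (1,1);
\draw (1,-1)--(9,-1) (1,1)--(9,1) (1,1)--(9,5) (1,1)--(9,9) (1,1)--(1,9) (-1,1)--(-1,9);
\node[right] at (9,1) {$1$};
\node[right] at (9,5) {$2$};
\node[above right] at (9,9) {$1$};
\node[above] at (1,9) {$2$};
\begin{scope}[xshift=17cm]
\filldraw[fill=gray!10] (1,-1) rectangle (6,1);
\filldraw[fill=gray!10] (-1,1) rectangle (1,6);
\filldraw[fill=gray!10] (1,1)--(6,1)--(12,3)--(7,3)--cycle;
\filldraw[fill=gray!10] (1,1)--(7,3)--(12,9)--(6,7)--cycle;
\filldraw[fill=gray!10] (1,1)--(6,7)--(6,12)--(1,6)--cycle;
\filldraw[fill=gray!40] (-1,-1) rectangle (1,1);
\end{scope}
\end{tikzpicture}
\end{center}
The new boundary is not convex, but it is visible from the origin. This is what allows the procedure to continue.
\end{example}

\subsection{Subdividing the exterior of a ball}\label{subsec:Exterior}

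We keep the notation of \S\ref{subsec:DualBlocks}. The next lemma plays the role of \cite[Lemma 3.2]{CF}.

\begin{lemma}\label{lemma:Decomposition}
A point $z\in\R^d$ lies outside $\interior D$ if and only if there is a cell $\sigma\in\Sigma$ such that $z=y+v$ with $y\in\relint\sigma$ and $v\in\R_{\geq0}\sigma^*$. In that case $\sigma$, $y$, and $v$ are determined by $z$.
\end{lemma}
\begin{proof}
Each $z\in\R^d$ has a unique expansion $z=\sum_{\rho\in\Sigma}\lambda_\rho c_\rho$ with nonnegative coefficients supported on a chain, and $z\notin\interior D$ exactly when $\sum\lambda_\rho\geq1$. The points of $\relint\sigma$ are those whose coefficients sum to $1$ and whose chain ends at $\sigma$. The points of $\R_{\geq0}\sigma^*$ are those whose chain consists of cells $\rho\geq\sigma$.

If $z=y+v$ as in the statement, then the expansion of $z$ is the sum of those of $y$ and $v$. So $\sigma$ belongs to the chain of $z$, and
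\begin{equation}\label{eqn:PartialSums}
\sum_{\rho<\sigma}\lambda_\rho<1\leq\sum_{\rho\leq\sigma}\lambda_\rho,
\qquad
y=\sum_{\rho<\sigma}\lambda_\rho c_\rho+\Big(1-\sum_{\rho<\sigma}\lambda_\rho\Big)c_\sigma .
\end{equation}
Conversely, if $\sum\lambda_\rho\geq1$ then exactly one cell $\sigma$ in the chain of $z$ satisfies the inequalities in (\ref{eqn:PartialSums}). The formula for $y$ and the choice $v=z-y$ then give the required decomposition.
\end{proof}

\subsection{Replacing a cell by a copy of $P$}\label{subsec:Copies}

The input for our construction is a ball whose boundary cells are parametrized by faces of $P$. We refer to the following data as situation $(\star)$.
\begin{itemize}
\item $D$ is a star-shaped ball around $0$, and $\Sigma$ is a finite polytopal complex with support $\partial D$.
\item Each $\sigma\in\Sigma$ is given a regular face $F(\sigma)$ of $P$. We put $I(\sigma):=I(F(\sigma))$.
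\item Each $\sigma\in\Sigma$ is given vectors $b_j(\sigma)\in\R^d$, for $j\in J\sdrop I(\sigma)$, such that
$$g_\sigma(x):=\sum_{j\notin I(\sigma)}\alpha_j(x)\,b_j(\sigma)$$
maps $F(\sigma)$ bijectively onto $\sigma$.
\item If $\rho\leq\sigma$, then $F(\rho)\leq F(\sigma)$ and $b_j(\rho)=b_j(\sigma)$ for all $j\notin I(\rho)$.
\end{itemize}
It follows that $|I(\sigma)|=d-\dim\sigma$, and that $g_\rho=g_\sigma$ on $F(\rho)$ whenever $\rho\leq\sigma$.

\begin{construction}\label{construction:Layer}
Assume $(\star)$. To the simplex of $\sd\Sigma$ with chain $\sigma_0<\cdots<\sigma_r$ assign the list of colors $I(\sigma_0)$. This list has $d-\dim\sigma_0\geq r+1$ elements, and passing to a face can only shrink it. Lemma \ref{lemma:Coloring} gives a properly colored triangulation $T$ subdividing $\sd\Sigma$ in which all vertices of $T_\sigma$ have colors in $I(\sigma)$.

By a \emph{pair} we mean $p=(\sigma,\tau)$ with $\sigma\in\Sigma$ and $\tau$ a maximal simplex of $T_\sigma$. By Lemma \ref{lemma:DualBlocks}(1), $\tau$ has exactly one vertex $w_i$ of each color $i\in I(\sigma)$. For $t>0$ define
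$$C_p:=\sigma+\R_{\geq0}\tau,\qquad
g_p^t(x):=g_\sigma(x)+t\sum_{i\in I(\sigma)}\alpha_i(x)\,w_i,\qquad
P_p^t:=g_p^t(P).$$
\end{construction}

By Lemmas \ref{lemma:DualBlocks}(1) and \ref{lemma:Decomposition}, the $C_p$ are $d$-dimensional polyhedra which have pairwise disjoint interiors and do not meet $\interior D$. Given a pair $p=(\sigma,\tau)$, we call an index $j\in J$
\begin{itemize}
\item \emph{basal} if $\dim\sigma=d-1$ and $I(\sigma)=\{j\}$,
\item \emph{free} if $F_j\cap F(\sigma)=\emptyset$, and
\item \emph{lateral} otherwise.
\end{itemize}
We use the same word for the corresponding facet $g_p^t(F_j)$. Each $(d-1)$-cell $\sigma$ of $\Sigma$ occurs in exactly one pair, namely $(\sigma,\{c_\sigma\})$, and it is the basal facet for that pair.

We now describe the limit $t\to\infty$. Write $F=F(\sigma)$ and $I=I(\sigma)$. By Lemma \ref{lemma:DualBlocks}(1),
$$h\colon\aff F\times\R^I\to\R^d,\qquad h(y,u):=g_\sigma(y)+\sum_{i\in I}u_iw_i,$$
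is an affine isomorphism, and it carries $F\times\R_{\geq0}^I$ onto $C_p$. Define affine functions $\ell_{p,j}$ on $\R^d$ by
$$\ell_{p,j}(h(y,u)):=\begin{cases}u_j&\text{if }j\in I,\\ \alpha_j(y)&\text{if }j\notin I.\end{cases}$$
Then $C_p$ is the set on which all of the $\ell_{p,j}$ are nonnegative.

\begin{lemma}\label{lemma:Limit}
Let $p=(\sigma,\tau)$ be a pair.
\begin{enumerate}
\item For large $t$ the map $g_p^t$ is invertible. For each $j\in J$ there is a positive multiple $\ell_{p,j}^t$ of $\alpha_j\circ(g_p^t)^{-1}$ which converges to $\ell_{p,j}$ as $t\to\infty$.
\item We have $\ell_{p,j}(0)>0$ for all $j\notin I(\sigma)$, and $\ell_{p,i}(0)<0$ for some $i\in I(\sigma)$.
\item If $j$ is free, then the distance from $0$ to $g_p^t(F_j)$ tends to infinity with $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Because $F$ is regular, there are vectors $e_i$, $i\in I$, such that $\alpha_k(y+\sum s_ie_i)=s_k$ for all $k\in I$, $y\in\aff F$, and $s\in\R^I$. The map $A_t(y,u):=y+t^{-1}\sum u_ie_i$ is an affine isomorphism $\aff F\times\R^I\to\R^d$. If $m_i$ is the image of $e_i$ under the linear part of $g_\sigma$, then
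$$h_t(y,u):=g_p^t(A_t(y,u))=g_\sigma(y)+\sum_{i\in I}u_i\,(w_i+t^{-1}m_i).$$
Thus $h_t\to h$. So for large $t$ the map $g_p^t$ is invertible, with inverse $A_t\circ h_t^{-1}$, and $h_t^{-1}\to h^{-1}$. For $j\in I$ we have $t\,\alpha_j(A_t(y,u))=u_j$, and for $j\notin I$ we have $\alpha_j(A_t(y,u))\to\alpha_j(y)$. So we may take $\ell_{p,j}^t$ to be $t\,\alpha_j\circ(g_p^t)^{-1}$ in the first case and $\alpha_j\circ(g_p^t)^{-1}$ in the second.

(2): Let $y_0\in\relint F$ be the point with $g_\sigma(y_0)=c_\sigma$. Since $c_\sigma\in\vspan\tau$, there is a $u$ with $\sum u_iw_i=-c_\sigma$, and then $h(y_0,u)=0$. Hence $\ell_{p,j}(0)=\alpha_j(y_0)>0$ for $j\notin I$. As $0\notin C_p$, one of the remaining functions is negative at $0$.

(3): The compact set $F_j$ misses $F$, so $\sum_{i\in I}\alpha_i\geq\eta$ on $F_j$ for some $\eta>0$. Therefore $|\sum_{i\in I}\alpha_i(x)w_i|\geq\eta\operatorname{dist}(0,\tau)>0$ for $x\in F_j$, while $g_\sigma$ is bounded on $P$.
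\end{proof}

Although the $P_p^t$ only approximate the cells $C_p$, their lateral facets match exactly.

\begin{lemma}\label{lemma:Neighbors}
Fix $j\in J$. There is an involution $p\mapsto p^j$, without fixed points, on the set of pairs for which $j$ is lateral, such that $g_p^t=g_{p^j}^t$ on the hyperplane $\{\alpha_j=0\}$ for every $t$. For large $t$, the polytopes $P_p^t$ and $P_{p^j}^t$ lie on opposite sides of their common facet $g_p^t(F_j)$.
\end{lemma}
\begin{proof}
Let $j$ be lateral for $p=(\sigma,\tau)$. First suppose that $j\in I(\sigma)$. Then $\dim\sigma<d-1$, and we apply Lemma \ref{lemma:DualBlocks}(2) to the facet $\tau'$ of $\tau$ opposite to $w_j$. There are two cases.
\begin{itemize}
\item[(a)] The simplex $\tau'$ lies in a second maximal simplex $\tilde\tau$ of $T_\sigma$. The remaining vertex of $\tilde\tau$ has color $j$. Put $p^j:=(\sigma,\tilde\tau)$.
\item[(b)] The simplex $\tau'$ is maximal in $T_\rho$, where $\sigma$ is a facet of $\rho$. Comparing colors gives $I(\rho)=I(\sigma)\sdrop\{j\}$. Put $p^j:=(\rho,\tau')$.
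\end{itemize}
If instead $j\notin I(\sigma)$, then we are in the following case.
\begin{itemize}
\item[(c)] The face $F(\sigma)\cap F_j$ is a facet of $F(\sigma)$. Its image $\rho$ under $g_\sigma$ is a facet of $\sigma$, with $F(\rho)=F(\sigma)\cap F_j$ and $I(\rho)=I(\sigma)\cup\{j\}$. By Lemma \ref{lemma:DualBlocks}, $\tau$ lies in a unique maximal simplex $\tilde\tau$ of $T_\rho$, whose remaining vertex has color $j$. Put $p^j:=(\rho,\tilde\tau)$.
\end{itemize}
In each case $j$ is lateral for $q:=p^j$. Operation (a) is its own inverse, and (b) and (c) are inverse to each other. By the last condition in $(\star)$, the defining expressions for $g_p^t$ and $g_q^t$ differ only in the coefficient of $\alpha_j$. So the two maps agree on $\{\alpha_j=0\}$.

The polyhedra $C_p$ and $C_q$ have a common facet, which is $\sigma+\R_{\geq0}\tau'$ in cases (a) and (b) and $\rho+\R_{\geq0}\tau$ in case (c). It is cut out of $C_p$ by $\ell_{p,j}$ and out of $C_q$ by $\ell_{q,j}$. The interiors of $C_p$ and $C_q$ are disjoint, so $\ell_{q,j}$ is a negative multiple of $\ell_{p,j}$. For large $t$, the functions $\ell_{p,j}^t$ and $\ell_{q,j}^t$ vanish on the same hyperplane and hence are proportional. By Lemma \ref{lemma:Limit}(1) the factor of proportionality is eventually negative.
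\end{proof}

\subsection{Assembling the layer}\label{subsec:Assembling}

It remains to show that the copies do not overlap far from $D$, where they no longer resemble the cells $C_p$. We do this by counting along rays.

\begin{prop}\label{prop:Layer}
Assume $(\star)$ and let $r>0$. For all sufficiently large $t$, the polytopes $P_p^t$ of Construction \ref{construction:Layer} have the following properties.
\begin{enumerate}
\item They are affine copies of $P$, and their interiors are disjoint from each other and from $D$.
\item The set $D':=D\cup\bigcup_pP_p^t$ is a polyhedral star-shaped ball around $0$, and $\partial D'$ is the union of the free facets.
\item The interior of $D'$ contains the closed ball of radius $r$ about $0$.
\end{enumerate}
\end{prop}
\begin{proof}
There are finitely many pairs. So by Lemmas \ref{lemma:Limit} and \ref{lemma:Neighbors}, the following hold for all large $t$, which we fix and drop from the notation.
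\begin{itemize}
\item[(i)] Each $g_p$ is invertible, and $0\notin P_p$.
\item[(ii)] The polytopes $P_p$ and $P_{p^j}$ lie on opposite sides of their common facet.
\item[(iii)] The hyperplane of a basal facet of $P_p$ strictly separates $0$ from $\interior P_p$.
\item[(iv)] The origin and $\interior P_p$ lie strictly on the same side of each free facet of $P_p$.
\item[(v)] The union $X$ of all free facets lies outside the closed ball of radius $r$.
\end{itemize}

For $z\in\R^d$, let $m(z)$ be the number of pairs $p$ with $z\in P_p$, increased by one if $z\in D$. Let $H$ be the union of the hyperplanes spanned by facets of the $P_p$. Then $H\supset\partial D$, and $m$ is locally constant off $H$. Call a segment or ray \emph{generic} if it is not contained in $H$ and misses all faces of the $P_p$ of dimension at most $d-2$. All rays from $0$ outside a finite union of linear hyperplanes are generic.

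Follow $m$ along a generic segment or ray, ignoring its finitely many points in $H$. Each crossing of a facet of some $P_p$, or of a $(d-1)$-cell of $\partial D$, contributes $+1$ or $-1$. By (ii), the contributions of lateral facets cancel in pairs. Near a relative interior point of a $(d-1)$-cell of $\Sigma$, the ball $D$ lies on the same side as $0$. So by (iii) the contribution of that cell cancels the contribution of the basal facet equal to it. Only free facets remain, and we draw two conclusions.

First, if $U$ is an open ball disjoint from $X$, then $m$ is constant on $U\sdrop H$. Indeed, any two points of $U\sdrop H$ can be joined by a generic segment after an arbitrarily small perturbation.

Second, on a generic ray from $0$ the function $m$ starts at $1$ by (i), drops by one for each free facet crossed by (iv), and ends at $0$. So such a ray crosses exactly one free facet, with $m=1$ before the crossing and $m=0$ after it. In particular $m\leq1$ on a dense set, which proves (1).

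Since $X$ is compact and generic rays are dense, every ray from $0$ meets $X$. By (iv) it does so in finitely many points. Suppose that some ray meets $X$ at $z_1$ and again, farther out, at $z_2$. Choose a point of the ray between them which is not in $X$, and a small ball $U$ around it disjoint from $X$. A free facet containing $z_1$ spans a hyperplane missing $0$, so there are generic rays which cross it arbitrarily near $z_1$. These pass through $U$ after the crossing, whence $m=0$ on $U\sdrop H$. Generic rays crossing $X$ near $z_2$ pass through $U$ before the crossing, whence $m=1$ on $U\sdrop H$. This is a contradiction.

Thus the compact set $X$ meets every ray from $0$ exactly once, and it is the boundary of the star-shaped ball $\bigcup_{z\in X}\conv(0,z)$. This ball and $D'$ are finite unions of $d$-polytopes, and by our second conclusion they agree outside a finite union of hyperplanes. So they are equal. This proves (2), and (3) follows from (v).
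\end{proof}

\section{Locally finite completions and tilings}\label{sec:Completions}

To iterate Proposition \ref{prop:Layer} we must put the boundary of the new ball back into situation $(\star)$. In \S\ref{subsec:Foldings} we show that a folding supplies the required data. The main theorems follow in \S\ref{subsec:Simple} and \S\ref{subsec:NonSimple}.

\subsection{Folded complexes}\label{subsec:Foldings}

The first two lemmas adapt to our setting the fact that facet-to-facet tilings are face-to-face \cite{GR}.

\begin{lemma}\label{lemma:Galleries}
Let $\calT$ be a finite tiling of a star-shaped ball $D$ in which every facet of a tile either lies in $\partial D$ or is a facet of another tile. Then any two tiles containing a point $z$ are joined by a sequence of tiles in which consecutive terms have a common facet containing $z$.
\end{lemma}
\begin{proof}
Since $D$ is homeomorphic to a closed ball, $z$ has an open neighborhood $U$ such that $U\cap\interior D$ is connected and $U$ misses every face of a tile which does not contain $z$. Deleting the faces of dimension at most $d-2$ leaves $U\cap\interior D$ connected. Join the interiors of the two given tiles by a polygonal path in what remains, transverse to all facets. Whenever the path leaves a tile, it crosses a facet which contains $z$ and is not contained in $\partial D$. It therefore enters the other tile having that facet.
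\end{proof}

\begin{lemma}\label{lemma:FaceToFace}
Let $\calT$ be a finite tiling of a star-shaped ball $D$, and for each $Q\in\calT$ let $g_Q\colon P\to Q$ be an affine bijection. Suppose that whenever $g_Q(F_j)\not\subset\partial D$ there is a tile $Q'\neq Q$ with $g_{Q'}=g_Q$ on $F_j$. Then the faces of the tiles form a polytopal complex, and the maps $g_Q^{-1}$ define a folding of it onto $P$.
\end{lemma}
\begin{proof}
Suppose that two tiles have a common facet containing $z$. No third tile has this facet, so their maps $g^{-1}$ agree at $z$. Also, the smallest face containing $z$ is the same for both tiles, since it is a face of the common facet. By Lemma \ref{lemma:Galleries}, both conclusions hold for any two tiles $Q,Q'$ containing $z$. So the maps $g_Q^{-1}$ glue. Now take $z\in\relint(Q\cap Q')$. The common face of $Q$ and $Q'$ which contains $z$ must contain all of $Q\cap Q'$, and so it equals $Q\cap Q'$.
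\end{proof}

Given a folding $f$ of $\Phi$ and a $d$-cell $Q$, let $g_Q$ be the affine map which inverts $f|_Q$. A $(d-1)$-cell has \emph{type} $j$ if $f$ maps it onto $F_j$.

\begin{lemma}\label{lemma:Coefficients}
Let $\Phi$ be a finite polytopal complex whose support $D$ is a star-shaped ball, with a folding onto $P$. Then we can write
$$g_Q=\sum_{j\in J}\alpha_j\,b_j(Q)$$
for all $d$-cells $Q$ in such a way that, whenever $Q$ and $Q'$ have a common facet of type $i$, we have $b_j(Q)=b_j(Q')$ for all $j\neq i$.
\end{lemma}
\begin{proof}
If $Q$ and $Q'$ have a common facet of type $i$, then $g_{Q'}-g_Q$ vanishes on $F_i$, so it equals $\alpha_i\,a$ for a unique $a\in\R^d$. Let $\omega(Q,Q')\in(\R^d)^J$ have $i$th entry $a$ and all other entries zero. Then $\omega$ is a $1$-cochain on the dual graph of $\Phi$, and this graph is connected.

Consider the cycle of $d$-cells around a $(d-2)$-cell which is not contained in $\partial D$. That cell folds onto a face of $P$ lying in exactly two facets $F_i$ and $F_k$, so only the types $i$ and $k$ occur along the cycle. Let $a_i$ and $a_k$ be the corresponding entries of the sum of $\omega$ along the cycle. The differences $g_{Q'}-g_Q$ sum to zero, so $\alpha_i\,a_i+\alpha_k\,a_k=0$. As $\alpha_i$ and $\alpha_k$ are linearly independent, $a_i=a_k=0$.

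Any closed walk in the dual graph is represented by a loop in $\interior D$, which is simply connected. A contraction of the loop in general position misses all cells of dimension at most $d-3$ and meets the $(d-2)$-cells in finitely many points. So the walk is homologous to a sum of cycles of the kind just considered, and $\omega$ sums to zero along it. Now choose any coefficients $b_j(Q_0)$ for one cell $Q_0$, and define the others by adding the values of $\omega$ along a walk from $Q_0$.
\end{proof}

\subsection{Simple polytopes}\label{subsec:Simple}

We can now add one layer to a folded complex.

\begin{prop}\label{prop:OneStep}
Suppose that $P$ is simple. Let $\Phi$ be a finite polytopal complex whose support $D$ is a star-shaped ball around $0$, let $f$ be a folding of $\Phi$ onto $P$, and let $r>0$. Then $f$ extends to a folding of a finite polytopal complex $\Phi'\supset\Phi$ whose support is a star-shaped ball around $0$ containing the closed ball of radius $r$ in its interior.
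\end{prop}
\begin{proof}
Let $\Sigma$ consist of the cells of $\Phi$ contained in $\partial D$, and choose vectors $b_j(Q)$ as in Lemma \ref{lemma:Coefficients}. For $\sigma\in\Sigma$ put $F(\sigma):=f(\sigma)$, which is a regular face because $P$ is simple. For $j\notin I(\sigma)$ put $b_j(\sigma):=b_j(Q)$, where $Q$ is any $d$-cell containing $\sigma$. This does not depend on $Q$: by Lemma \ref{lemma:Galleries}, applied at a point of $\relint\sigma$, any two such cells are connected through facets containing $\sigma$, and these facets have types in $I(\sigma)$. We have $g_\sigma=g_Q$ on $F(\sigma)$, so we are in situation $(\star)$.

Take $t$ as in Proposition \ref{prop:Layer}. The $d$-cells of $\Phi$ and the polytopes $P_p^t$ tile the star-shaped ball $D'$. We check the hypothesis of Lemma \ref{lemma:FaceToFace} for the maps $g_Q$ and $g_p^t$. Free facets lie in $\partial D'$, and lateral facets are matched by Lemma \ref{lemma:Neighbors}. A facet of a cell $Q\in\Phi$ which is not contained in $\partial D$ is matched within $\Phi$. The remaining facets are the $(d-1)$-cells $\sigma\in\Sigma$. Each of these is a facet of one $Q\in\Phi$ and the basal facet of one $P_p^t$, and $g_p^t=g_\sigma=g_Q$ on $F(\sigma)$. So Lemma \ref{lemma:FaceToFace} gives the complex $\Phi'$ and its folding.
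\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Completion}]
Translate $\Phi$ so that its support is a star-shaped ball around $0$. Repeated use of Proposition \ref{prop:OneStep} gives compatibly folded finite complexes $\Phi\subset\Phi_1\subset\Phi_2\subset\cdots$ such that $\interior|\Phi_n|$ contains the closed ball of radius $n$. Their union is a completion of $\Phi$ with a folding which extends the given one. A $d$-cell which is not in $\Phi_n$ misses $\interior|\Phi_n|$, so the completion is locally finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Simple}]
Apply Theorem \ref{thm:Completion} to the complex of faces of $P$, folded by the identity, and take the $d$-cells of the completion.

Suppose that the vertices of $P$ lie in $\F^d$. Place the origin at their average and choose the $\alpha_j$ with coefficients in $\F$. The vectors in Lemma \ref{lemma:Coefficients} solve linear equations over $\F$, so they can be chosen in $\F^d$. The vertices of $T$ in Construction \ref{construction:Layer} arise by taking barycenters and midpoints. If we always take $t$ to be an integer, then every map $g_p^t$ is defined over $\F$.
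\end{proof}

\subsection{Polytopes which are not simple}\label{subsec:NonSimple}

Situation $(\star)$ asks for regularity only of the faces $F(\sigma)$. If the boundary may be subdivided before each layer is added, then the faces of one regular simplex facet are all that we need.

\begin{proof}[Proof of Theorem \ref{thm:NonSimple}]
Number the facets so that $F_0$ is the given simplex and $F_0\cap F_1,\ldots,F_0\cap F_d$ are the facets of $F_0$. All faces of $F_0$ are regular, and no other facet of $P$ meets $F_0$. For $1\leq j\leq d$ let $x_j$ be the vertex of $F_0$ which is not in $F_j$, and scale $\alpha_j$ so that $\alpha_j(x_j)=1$.

Let $D$ be any polyhedral star-shaped ball around $0$. Choose a triangulation of $\partial D$ and let $\Sigma$ be its barycentric subdivision. Label the barycenter of a $k$-simplex by $k+1$. The vertices of a cell $\sigma\in\Sigma$ have distinct labels, so we may write them as $v_j$ for $j$ in a subset $S\subset\{1,\ldots,d\}$. Put $F(\sigma):=\conv(x_j\mid j\in S)$, so that $I(\sigma)=\{0,\ldots,d\}\sdrop S$. Put $b_j(\sigma):=v_j$ for $j\in S$, and $b_j(\sigma):=0$ for $j\in J\sdrop\{0,\ldots,d\}$. Then $g_\sigma(x_j)=v_j$ for $j\in S$, and these data are compatible with passing to faces. So we are in situation $(\star)$.

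By Proposition \ref{prop:Layer}, for any $r$ we can enlarge $D$ to a polyhedral star-shaped ball containing the ball of radius $r$ in its interior, by adding finitely many affine copies of $P$ whose interiors are disjoint from each other and from $D$. Begin with $D=P$, translated so that $0\in\interior P$, and do this for $r=1,2,3,\ldots$ in turn. The copies obtained, together with $P$, tile $\R^d$. Those added after step $r$ miss the ball of radius $r$, so the tiling is locally finite.
\end{proof}

\end{document}
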